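\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cc}{\subset\subset}
\DeclareMathOperator{\rad}{rad}

\title{\bf The exact amount of overdetermination that gives symmetry in problems with any number of phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the torsion problem in a body made of $m\ge2$ nested layers, we determine which distributions of overdetermined level sets among the layers force radial symmetry. It is necessary and sufficient to have two in the outermost layer and one in each intermediate layer. This holds in every dimension, for all conductivities, and with no smoothness assumption on the interfaces. The case $m=2$ is due to Cavallina and Poggesi. We also extend their symmetry theorem for a spherical core to arbitrary ellipsoids, which is new already for two phases.
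\end{abstract}

\section{Introduction and main results}

Serrin's theorem \cite{Se} can be read as a statement about level sets: a domain is a ball as soon as the gradient of its torsion function has constant length on one level surface enclosing a subdomain. Cavallina and Poggesi \cite{CP1} took this point of view and found how many such surfaces are needed in a body made of two materials. Here we solve the same problem for any number of nested layers.

Let $N,m\ge2$. A \emph{configuration} is a chain of nonempty bounded open subsets of $\RR^N$,
\[
\Om_1\cc\Om_2\cc\dots\cc\Om_m=\Om,
\]
where $A\cc B$ means $\ol A\subset B$. Its \emph{layers} are the sets $L_j:=\Om_j\setminus\ol{\Om_{j-1}}$, with $\Om_0:=\varnothing$. We always assume the following:
\begin{itemize}
\item the layers $L_2,\dots,L_m$ are connected;
\item for $j<m$, the set $\Om_j$ is the interior of its closure;
\item every point of $\pa\Om$ is regular for the Dirichlet Laplacian.
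\end{itemize}
No other regularity is required. Fix positive constants $\sigma_1,\dots,\sigma_m$ with $\sigma_j\ne\sigma_{j+1}$, set $\sigma:=\sigma_j$ on $\Om_j\setminus\Om_{j-1}$, and let $u\in H^1_0(\Om)$ be the weak solution of
\begin{equation}\label{pb}
\operatorname{div}(\sigma\nabla u)=N\quad\text{in }\Om,\qquad u=0\quad\text{on }\pa\Om .
\end{equation}
The function $u$ is continuous in $\ol\Om$ (see \cite[Chapter 8]{GT}) and real analytic in each layer.

An \emph{overdetermined level set in $L_j$} is the boundary of a domain $\om$ such that $\Om_{j-1}\cc\om\cc\Om_j$, the set $\pa\om$ is connected, and both $u$ and $|\nabla u|$ are constant on $\pa\om$. Given nonnegative integers $\mathbf a=(a_1,\dots,a_m)$, the configuration satisfies an \emph{overdetermination of type $\mathbf a$} if each $L_j$ contains at least $a_j$ overdetermined level sets whose domains are nested with respect to $\cc$. Concentric balls satisfy an overdetermination of every type.

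For $m=2$, it is shown in \cite{CP1} that type $(a_1,a_2)$ forces concentric balls precisely when $a_2\ge2$, and that type $(1,1)$ suffices if the core $\Om_1$ is known to be a ball. The smoothness of the interface was removed in \cite{CP2}. That paper also allows several inclusions inside one connected shell, but it excludes inner phases that touch each other, and hence nested layers. For $m\ge3$, Cavallina \cite{Ca} proved symmetry when Serrin's condition holds on $\pa\Om$ and $u$ is constant on every interface. He also proved that, with no information on the interfaces, even infinitely many conditions in the outermost layer are insufficient. This disproved the natural guess that $m$ conditions on $\pa\Om$ should handle $m$ phases. Our first result shows that $m$ conditions do suffice if they are suitably distributed.

Below, $\rad(\om)$ is the radius of the smallest closed ball containing $\om$.

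\begin{mainthm}\label{I}
Let $a_m\ge2$, and let $a_j\ge1$ for all $1<j<m$. Then a configuration satisfies an overdetermination of type $\mathbf a$ if and only if $\Om_1,\dots,\Om_m$ are concentric balls.

Symmetry still holds if, for $1<j<m$, the overdetermined level set in $L_j$ is replaced by the boundary of any open set $\om_j$ such that $\Om_{j-1}\cc\om_j\cc\Om_j$ and
\begin{equation}\label{onesided}
u\ \text{is constant and}\quad\sigma_j|\nabla u|\le\rad(\om_j)\quad\text{on }\pa\om_j .
\end{equation}
\end{mainthm}

For $m=2$ this reduces to \cite[Theorem I]{CP1}. As there, the outermost layer is handled by a theorem of Sirakov \cite{Si}. The new step is Proposition~\ref{inward}, which carries symmetry inwards across an unknown rough interface by means of a single level set. It builds on Sakaguchi's use of a radial comparison function and Hopf's lemma \cite{Sa}, and on the weak approach of \cite{CP2}. By itself, \eqref{onesided} is far from rigid: the one-phase solution in any planar ellipse satisfies it.

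\begin{mainthm}\label{II}
Let $1\le k\le m-1$, and suppose that $\Om_k,\dots,\Om_{m-1}$ are ellipsoids, with arbitrary centers and axes. Let $\mathbf a$ be obtained from $(0,1,\dots,1)$ by adding $1$ to the $k$-th entry. Then the configuration satisfies an overdetermination of type $\mathbf a$ if and only if $\Om_1,\dots,\Om_m$ are concentric balls.

In particular, a two-phase configuration with an ellipsoidal core satisfies an overdetermination of type $(1,1)$ only if it consists of concentric balls.
\end{mainthm}

The last assertion replaces the ball in \cite[Theorem II]{CP1} by an arbitrary ellipsoid. To prove it, we write $u$ explicitly by means of ellipsoidal harmonics and follow the complexified level set to infinity.

The next two theorems show that none of the level sets required in Theorem~\ref{I} can be dropped, however many are added in the other layers.

\begin{mainthm}\label{III}
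Suppose that $a_j=0$ for some $1<j<m$. Then, arbitrarily close in $C^{2,\alpha}$ to any configuration of concentric balls, there are configurations that satisfy an overdetermination of type $\mathbf a$ and do not consist of concentric balls.
\end{mainthm}

Like \cite[Theorem II]{Ca}, this is obtained from the implicit function theorem. The additional feature is that $u$ is radial in \emph{every} layer except $L_j$, with different centers on the two sides of $L_j$.

\begin{mainthm}\label{IV}
Suppose that $a_m\le1$. Then there are configurations of class $C^{2,\alpha}$ that satisfy an overdetermination of type $\mathbf a$ and do not consist of concentric balls.
\end{mainthm}

Theorem~\ref{IV} is essentially \cite[Theorem III]{CP1}, with extra balls inserted in the core. We include a short proof for completeness. Theorems \ref{I}, \ref{III} and \ref{IV} give the full classification.

\begin{corollary}
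For all $N,m\ge2$ and all admissible $\sigma_1,\dots,\sigma_m$, overdetermination of type $\mathbf a$ forces concentric balls if and only if
\[
\mathbf a\ge(0,1,\dots,1,2)\quad\text{entrywise}.
\]
Thus the least number of overdetermined level sets that gives symmetry is $m$, and exactly one distribution of $m$ level sets does so.
\end{corollary}

Section~\ref{s:prel} collects some reductions used throughout. Theorems \ref{I} and \ref{II} are proved in sections \ref{s:sym} and \ref{s:ell}. The counterexamples of Theorems \ref{III} and \ref{IV} are constructed in sections \ref{s:gap} and \ref{s:bif}.

\section{Some preliminary reductions}\label{s:prel}

On a closed hypersurface, $\nu$ is always the unit normal pointing out of the enclosed region. Our assumptions give $\pa\Om_j\subset\ol{L_j}\cap\ol{L_{j+1}}$ for $j<m$. Moreover, $\Om_j$ is connected for $j\ge2$, since each of its components meets the connected set $L_j$.

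\subsection{On overdetermined level sets}

\begin{lemma}\label{level}
Let $\pa\om$ be an overdetermined level set in $L_j$, with $u=t$ and $|\nabla u|=c$ on it. Then $u<t$ in $\om$, the domain $\om$ has analytic boundary, $u_\nu=c>0$ on $\pa\om$, and
\begin{equation}\label{flux}
\sigma_jc=\frac{N|\om|}{|\pa\om|}\le\rad(\om).
\end{equation}
\end{lemma}

\begin{proof}
The strong maximum principle \cite[Theorem 8.19]{GT} gives $u<t$ in $\om$. Hopf's lemma, applied in a small ball of $\om\cap L_j$ touching $\pa\om$, gives $c>0$. Hence, near each point of $\pa\om$, the set $\{u=t\}$ is an analytic hypersurface and $\om$ coincides with $\{u<t\}$. If $y$ is the center of the smallest ball containing $\om$, the divergence theorem yields
\[
\sigma_jc\,|\pa\om|=N|\om|=\int_{\pa\om}\langle x-y,\nu\rangle\,dS\le\rad(\om)\,|\pa\om|.\qedhere
\]
\end{proof}

In particular, every overdetermined level set satisfies \eqref{onesided}.

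\subsection{On layers in which the solution is radial}

We say that $u$ is \emph{$p$-radial in $L_j$} if $\sigma_ju-|x-p|^2/2$ is constant in $L_j$. The point $p$ is then unique. The definition assumes nothing about the shape of $L_j$.

We use two results obtained by moving planes. In both, the domains are bounded and smooth, $w$ is $C^2$ up to the boundary, and $-\Delta w$ is a positive constant.
\begin{itemize}
\item (Serrin \cite{Se}.) If $w$ is defined in $\om$, and $w$ and $w_\nu$ are constant on $\pa\om$, then $\om$ is a ball.
\item (Sirakov \cite[Theorem 2]{Si}, refining Reichel \cite{Re}.) Let $\om\cc\om'$, and let $w$ be defined in the connected set $\om'\setminus\ol\om$. Suppose that $w=0$ and $w_\nu$ is constant on $\pa\om'$, and that $w$ is a positive constant and $w_\nu$ a nonpositive constant on $\pa\om$. Then $\om$ and $\om'$ are concentric balls and $w$ is radial.
\end{itemize}

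\begin{lemma}\label{start}
Suppose that $j\ge2$ and $L_j$ contains two nested overdetermined level sets, or that $j=1$ and $L_1$ is connected and contains one. Then $u$ is $p$-radial in $L_j$ for some $p$.
\end{lemma}

\begin{proof}
In the first case, let $\om\cc\om'$ be the two domains. The set $\om'\setminus\ol\om$ is connected, because $\om'$ and $\pa\om$ are. By Lemma~\ref{level}, Sirakov's theorem applies to $w=u|_{\pa\om'}-u$. Let $p$ be the common center. The function $\sigma_ju-|x-p|^2/2$ is radial and harmonic in the annulus, and its normal derivative on $\pa\om$ vanishes by \eqref{flux}. So it is constant there.

In the second case, $\om$ is a ball by Serrin's theorem. If $p$ is its center, the harmonic function $\sigma_1u-|x-p|^2/2$ is constant on $\pa\om$, hence in $\om$. In both cases analyticity extends the conclusion to $L_j$.
\end{proof}

\begin{lemma}\label{balls}
If $u$ is $p$-radial in every layer, with the same $p$, then $\Om_1,\dots,\Om_m$ are balls centered at $p$.
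\end{lemma}

\begin{proof}
For $j<m$, the continuity of $u$ shows that $(\sigma_j^{-1}-\sigma_{j+1}^{-1})|x-p|^2$ is constant on $\pa\Om_j$. The boundary condition shows that $|x-p|$ is constant on $\pa\Om_m$. A nonempty bounded open set whose boundary is contained in a sphere is the corresponding ball.
\end{proof}

\subsection{On building solutions layer by layer}\label{s:build}

\begin{lemma}\label{glue}
Consider a configuration of class $C^{2,\alpha}$, and let $w_i\in C^2(\ol{L_i})$ solve $\Delta w_i=N$. Suppose that $w_m$ is constant on $\pa\Om$ and that, for $i<m$,
\begin{equation}\label{match}
\pa_\nu w_i=\pa_\nu w_{i+1}\quad\text{and}\quad\frac{w_i}{\sigma_i}-\frac{w_{i+1}}{\sigma_{i+1}}\ \text{is constant}\quad\text{on }\pa\Om_i .
\end{equation}
Then $\sigma_iu-w_i$ is constant in $L_i$ for every $i$.
\end{lemma}

\begin{proof}
Starting from $L_m$, add constants to the functions $w_i/\sigma_i$ so that they form a continuous function vanishing on $\pa\Om$. Integration by parts in each layer shows that this function is the weak solution of \eqref{pb}.
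\end{proof}

In particular, the converse of Lemma~\ref{balls} holds.

Both of our counterexamples use perturbed annuli. Fix $\alpha\in(0,1)$. Let $X^k$ be the space of functions in $C^{k,\alpha}(\mathbb S^{N-1})$ with zero mean, and let $\Pi$ be the operator that subtracts the mean. For $0<R_-<R_+$ and small $\eta=(\eta_-,\eta_+)\in X^2\times X^2$, let $A_\eta$ be the domain between the surfaces
\[
\Gamma_\pm:=\Big\{\sqrt{R_\pm^2+2\eta_\pm(\theta)}\;\theta\ :\ \theta\in\mathbb S^{N-1}\Big\}.
\]
We regard functions on $\Gamma_\pm$ as functions of $\theta$. Thus $\Pi(|x|^2/2)=\eta_\pm$ on $\Gamma_\pm$.

Affine interpolation along rays gives a $C^{2,\alpha}$ diffeomorphism from a fixed annulus onto $A_\eta$. The pullback of $\Delta$ has coefficients in $C^{0,\alpha}$, those of $\nabla$ and $\pa_\nu$ have coefficients in $C^{1,\alpha}$, and all of them depend smoothly on $(\eta,R_\pm)$. By Schauder theory \cite[Chapter 6]{GT}, the maps
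\[
h\mapsto\big(\Delta h,\ h_\nu|_{\Gamma_-},\ h|_{\Gamma_+}\big),\qquad
(H,b)\mapsto\Big(\Delta H+b,\ H_\nu|_{\pa A_\eta},\ \int_{A_\eta}H\Big)\quad(b\in\RR)
\]
are isomorphisms between the corresponding H\"older spaces. Inversion of operators is smooth. Hence the pulled-back solution operators of the mixed problem and of the normalized Neumann problem, with values in $C^{2,\alpha}$, depend smoothly on $(\eta,R_\pm)$.

\section{Symmetry results for overdetermination of type $(0,1,\dots,1,2)$}\label{s:sym}

We first record a weak Neumann condition on the inner boundary of a layer in which $u$ is radial.

\begin{lemma}\label{weak}
Let $j<m$, and let $u$ be $p$-radial in $L_{j+1}$. Then
\begin{equation}\label{neumann}
\int_{\Om_j}\langle\sigma\nabla u-(x-p),\nabla\varphi\rangle\,dx=0\quad\text{for all }\varphi\in H^1(\Om).
\end{equation}
\end{lemma}

\begin{proof}
The field $V:=\sigma\nabla u-(x-p)$ is weakly divergence free in $\Om$. By continuity, $\sigma_{j+1}u-|x-p|^2/2$ is constant on $L_{j+1}\cup\pa\Om_j=\Om_{j+1}\setminus\Om_j$. The gradient of a Sobolev function vanishes almost everywhere on each of its level sets, so $V=0$ almost everywhere in $\Om_{j+1}\setminus\Om_j$. Now test $\operatorname{div}V=0$ with $\zeta\varphi$, where $\zeta\in C_c^\infty(\Om_{j+1})$ equals $1$ near $\ol{\Om_j}$.
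\end{proof}

\begin{proposition}[Inward propagation]\label{inward}
Let $1<j<m$, and let $u$ be $p$-radial in $L_{j+1}$. If an open set $\om$ with $\Om_{j-1}\cc\om\cc\Om_j$ satisfies \eqref{onesided}, then $u$ is $p$-radial in $L_j$.
\end{proposition}

\begin{proof}
Take $p=0$ and set $h:=\sigma_ju-|x|^2/2$. This function belongs to $H^1(\Om)\cap C(\ol\Om)$ and is harmonic in $L_j$. Let $y\in\pa\om$ be a point of $\ol\om$ farthest from the origin. Since $u$ is constant on $\pa\om$, we have $h\ge h(y)$ on $\pa\om$. Define
\[
\varphi:=\min\{h-h(y),0\}\quad\text{in }\Om\setminus\om,\qquad\varphi:=0\quad\text{in }\om .
\]
The function $\min\{h-h(y),0\}$ is locally Lipschitz near $\pa\om$ and vanishes on $\pa\om$. Therefore $\varphi$ is continuous and belongs to $H^1(\Om)$.

The open set $\Om_j\cap\{\varphi<0\}$ lies in $L_j$, and there $\sigma\nabla u-x=\nabla h=\nabla\varphi$. Hence \eqref{neumann} reads $\int_{\Om_j}|\nabla\varphi|^2dx=0$. Since $\Om_j$ is connected, $\varphi$ vanishes in $\Om_j$. That is,
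\[
h\ge h(y)\quad\text{in }\Om_j\setminus\om .
\]
Let $B\subset L_j$ be a small ball that touches $\{|x|\le|y|\}$ from outside at $y$. Then $h\ge h(y)$ in $B$, and the inner normal of $B$ at $y$ is $y/|y|$. On the other hand, \eqref{onesided} gives
\[
\Big\langle\nabla h(y),\frac{y}{|y|}\Big\rangle\le\sigma_j|\nabla u(y)|-|y|\le\rad(\om)-|y|\le0 .
\]
By the strong maximum principle and Hopf's lemma, $h$ is constant in $B$. By analyticity, it is constant in $L_j$.
\end{proof}

No level set is needed in the core. This is due to Sakaguchi \cite[Theorem 5.1]{Sa} for smooth interfaces, and the argument below is the one in \cite{CP2}.

\begin{lemma}\label{core}
If $u$ is $p$-radial in $L_2$, then it is $p$-radial in $L_1$.
\end{lemma}

\begin{proof}
Taking $\varphi=\sigma_1u-|x-p|^2/2$ in \eqref{neumann}, we see that this function is constant on each component $G$ of $\Om_1$. Since $\pa G\subset\pa\Om_1\subset\ol{L_2}$, the argument of Lemma~\ref{balls} shows that $G$ is a ball centered at $p$. So there is only one component.
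\end{proof}

\begin{proof}[Proof of Theorem~\ref{I}]
By Lemma~\ref{level}, it suffices to prove symmetry under \eqref{onesided}. By Lemma~\ref{start}, $u$ is $p$-radial in $L_m$ for some $p$. Apply Proposition~\ref{inward} for $j=m-1,\dots,2$, and then Lemma~\ref{core}. We find that $u$ is $p$-radial in every layer, and Lemma~\ref{balls} gives the result.
\end{proof}

\section{Symmetry results in the particular case of ellipsoidal interfaces}\label{s:ell}

Theorem~\ref{IV} shows that one overdetermined level set does not, in general, carry symmetry outwards across an interface. We prove that it does when the interface is an ellipsoid.

\subsection{Preliminary result: a Cauchy problem outside an ellipsoid}

Let $D:=\{\sum_ix_i^2/d_i<1\}$, where $0<d_1\le\dots\le d_N$. We need the classical ellipsoidal harmonics of degrees one and two (see \cite{Da} for $N=3$), and we derive the relevant formulas here.

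For $x\notin D$, define $\la=\la(x)\ge0$ by $\sum_ix_i^2/(d_i+\la)=1$. Set
\[
n:=\Big(\frac{x_i}{d_i+\la}\Big)_{i=1}^N,\qquad g(\la):=\prod_{i=1}^N(d_i+\la)^{1/2}.
\]
Implicit differentiation gives
\begin{equation}\label{lambda}
\nabla\la=\frac{2n}{|n|^2},\qquad\Delta\la=\frac{4}{|n|^2}\,\frac{g'(\la)}{g(\la)}.
\end{equation}

Let $\beta(w):=\sum_i(d_i-w)^{-1}$. Since $\beta'>0$ on the real axis, $\beta$ has exactly one simple zero between any two consecutive distinct values of the $d_i$. By the degree of its numerator, it has no other complex zeros. Let $Z\subset(d_1,d_N)$ be the set of zeros; it is empty exactly when $D$ is a ball. For $z\in Z$, set
\[
P_z(x):=\sum_i\frac{x_i^2}{d_i-z}-1,\qquad c_z:=\frac{N}{2z\beta'(z)}>0 .
\]
The polynomial $P_z$ is harmonic, because $\beta(z)=0$.

The rational function $1/\big(w(d_i-w)\beta(w)\big)$ has poles only at $0$ and on $Z$, and it behaves like $1/(Nw)$ at infinity. Summing its residues and multiplying by $N/2$, we get
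\begin{equation}\label{residue}
\frac{N}{2d_i\beta(0)}+\sum_{z\in Z}\frac{c_z}{d_i-z}=\frac12\qquad(i=1,\dots,N).
\end{equation}
Multiplying by $x_i^2$ and summing over $i$, we find a constant $C_0$ such that
\begin{equation}\label{decomp}
\frac{|x|^2}{2}=C_0+\sum_{z\in Z}c_zP_z(x)\quad\text{on }\pa D .
\end{equation}
Finally, define the analytic functions
\[
f_i(\la):=1-\frac12\int_0^\la\frac{g(0)\,d\tau}{(d_i+\tau)g(\tau)},\qquad
F_z(\la):=1-z\int_0^\la\frac{g(0)\,d\tau}{(\tau+z)^2g(\tau)} .
\]

\begin{lemma}\label{harm}
The functions $f_i(\la)x_i$ and $F_z(\la)P_z(x)$ are harmonic outside $\ol D$. On $\pa D$ they equal $x_i$ and $P_z$, respectively, and their normal derivatives vanish. Moreover:
\begin{enumerate}
\item[(i)] $f_i$ and $F_z$ are decreasing, $0<f_i\le1$, and $0<F_z(\infty)<1$;
\item[(ii)] $\big((\la+z)F_z\big)'>0$ for $\la>0$;
\item[(iii)] $f_i'$ and $F_z'$ are $O(\la^{-2})$ as $\la\to\infty$.
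\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P,\phi,f)$ be either $(x_i,\sqrt{d_i+\la},f_i)$ or $(P_z,\la+z,F_z)$. In both cases,
\[
\langle n,\nabla P\rangle=2\frac{\phi'}{\phi}P,\qquad(\phi^2gf')'=0,\qquad f(0)=1,\qquad f'(0)=-\frac{\phi'(0)}{\phi(0)} .
\]
For $P_z$, the first identity follows from
\[
P_z=\sum_ix_i^2\Big(\frac1{d_i-z}-\frac1{d_i+\la}\Big)=(\la+z)\sum_i\frac{x_i^2}{(d_i-z)(d_i+\la)} .
\]
By \eqref{lambda},
\[
\Delta(fP)=\frac{4P}{|n|^2}\Big\{f''+\Big(2\frac{\phi'}{\phi}+\frac{g'}{g}\Big)f'\Big\}=0,\qquad
\langle n,\nabla(fP)\rangle=2P\Big(\frac{\phi'}{\phi}f+f'\Big).
\]
The last expression vanishes on $\pa D$, where $n$ is a normal vector.

Since $1/(2(d_i+\tau))\le g'(\tau)/g(\tau)$, we have $f_i\ge g(0)/g>0$. Since $g$ is strictly increasing, $F_z(\la)-z/(\la+z)$ is strictly increasing, and it vanishes at $\la=0$. This gives (i). It also gives (ii), because
\[
\big((\la+z)F_z\big)'=F_z-\frac{z}{\la+z}\,\frac{g(0)}{g(\la)} .
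\]
Item (iii) follows from $g(\la)\ge\la^{N/2}$.
\end{proof}

\subsection{The proof of Theorem~\ref{II}}

\begin{proposition}[Outward propagation]\label{outward}
Let $j<m$. Suppose that $\Om_j$ is an ellipsoid, that $u$ is $p$-radial in $L_j$, and that $L_{j+1}$ contains an overdetermined level set $\pa\om$. Then $\Om_j$ is a ball centered at $p$, and $u$ is $p$-radial in $L_{j+1}$.
\end{proposition}

\begin{proof}
Choose coordinates in which $\Om_j=D$. Set $s:=\sigma_{j+1}/\sigma_j$ and $\kappa:=s-1$, so that $\kappa>-1$ and $\kappa\ne0$.

\medskip
\emph{Step 1: an explicit formula.}
The restriction of $u$ to $L_{j+1}$ is smooth up to $\pa D$, since its Dirichlet data there are smooth. By the continuity of $u$ and of $\sigma u_\nu$ across $\pa D$, the function $v:=\sigma_{j+1}u+C$, for a suitable constant $C$, satisfies $\Delta v=N$ in $L_{j+1}$ and
\begin{equation}\label{cauchy}
v=s\Big(\frac{|x|^2}{2}-\langle p,x\rangle\Big),\qquad v_\nu=\langle x-p,\nu\rangle\quad\text{on }\pa D .
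\end{equation}
By Lemma~\ref{level}, there are constants $t$ and $c$ such that
\begin{equation}\label{over}
v=t\ \text{ and }\ \nabla v=c\nu\quad\text{on }\pa\om,\qquad v<t\quad\text{on }\pa D .
\end{equation}
By \eqref{decomp}, Lemma~\ref{harm} and uniqueness for the Cauchy problem, in the connected set $L_{j+1}$ we have
\[
v=\frac{|x|^2}{2}-\langle p,x\rangle+\kappa\Big(C_0+\sum_zc_zF_z(\la)P_z(x)-\sum_ip_if_i(\la)x_i\Big).
\]
We use this formula to extend $v$ to $\RR^N\setminus D$. It reads $v(x)=U(x,\la(x))$, where
\[
U(x,\la):=\sum_iq_i(\la)x_i^2-\sum_i\ell_i(\la)x_i+r(\la),
\]
\[
q_i:=\frac12+\kappa\sum_z\frac{c_zF_z}{d_i-z},\qquad\ell_i:=(1+\kappa f_i)p_i,\qquad r:=\kappa\Big(C_0-\sum_zc_zF_z\Big).
\]
Set $Q_i:=\lim_{\la\to\infty}q_i(\la)$. In Steps 2--4 we assume that $d_1<d_N$ and reach a contradiction.

\medskip
\emph{Step 2: $Q_1$ and $Q_N$ are distinct and positive.}
Put
\[
\gamma_z:=c_z\Big(\frac1{d_N-z}+\frac1{z-d_1}\Big)>0 .
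\]
Then $Q_N-Q_1=\kappa\sum_z\gamma_zF_z(\infty)\ne0$. By \eqref{residue} and Lemma~\ref{harm}(i),
\[
0<\sum_z\frac{c_zF_z(\infty)}{d_N-z}<\frac12 .
\]
Since $\kappa>-1$, it follows that $Q_N>0$. If $\kappa<0$, then clearly $Q_1>1/2$.

Suppose that $\kappa>0$ and $Q_1\le0$. Then $q_1$ is increasing, so $q_1\le0$ everywhere. Choose a half-line of the $x_1$-axis that goes from $\pa D$ to infinity outside $D$ and on which $p_1x_1\ge0$. On this half-line, $v\le r\le\kappa C_0$. Evaluating \eqref{decomp} at $\sqrt{d_N}\,e_N$, where $P_z=z/(d_N-z)>0$, gives $C_0<d_N/2$. Hence, by \eqref{cauchy} and \eqref{over},
\[
\kappa C_0<\frac{sd_N}{2}\le\max_\pm v\big(\pm\sqrt{d_N}\,e_N\big)<t .
\]
So $v<t$ on the whole half-line. This is impossible, because the half-line crosses $\pa\om$. Thus $Q_1>0$.

\medskip
\emph{Step 3: a plane section of $\pa\om$ meets infinitely many confocal ellipses.}
For $\la\ge0$ and $\vartheta\in\RR$, let
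\[
x(\la,\vartheta):=\sqrt{d_1+\la}\,\cos\vartheta\;e_1+\sqrt{d_N+\la}\,\sin\vartheta\;e_N .
\]
Evaluating at this point, define $S(\la,\vartheta):=v-t$ and $T(\la,\vartheta):=|n|^2(|\nabla v|^2-c^2)$. By \eqref{lambda},
\begin{equation}\label{T}
\begin{gathered}
T=|n|^2\big(|\nabla_xU|^2-c^2\big)+4U_\la\langle n,\nabla_xU\rangle+4U_\la^2,\\
|n|^2=\frac{\cos^2\vartheta}{d_1+\la}+\frac{\sin^2\vartheta}{d_N+\la}.
\end{gathered}
\end{equation}
Thus $S$ and $T$ are trigonometric polynomials in $\vartheta$, of degrees at most $2$ and $4$, with coefficients analytic in $\la$. Both vanish whenever $x(\la,\vartheta)\in\pa\om$.

Let $J$ be the set of all $\la$ such that $x(\la,\vartheta)\in\pa\om$ for some $\vartheta$. It is a compact subset of $(0,\infty)$, and we claim that it is infinite. For every $\vartheta$, the curve $\la\mapsto x(\la,\vartheta)$ joins $\pa D$ to infinity, so it meets $\pa\om$. If $J$ were finite, some $\la_0\in J$ would therefore serve for infinitely many $\vartheta\in[0,2\pi)$. Then $S(\la_0,\cdot)\equiv T(\la_0,\cdot)\equiv0$.

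Along the ellipse $x(\la_0,\cdot)$, the vectors $\pa_\la x=n/2$, $\pa_\vartheta x$ and $e_i$ ($1<i<N$) form an orthogonal basis. Their scalar products with $\nabla v$ are $S_\la$, $0$ and $-\ell_i(\la_0)$. Hence
\begin{equation}\label{degree}
4S_\la(\la_0,\vartheta)^2=\Big(c^2-\sum_{1<i<N}\ell_i(\la_0)^2\Big)|n|^2\quad\text{for all }\vartheta .
\end{equation}
The coefficient of $\cos2\vartheta$ in $S$ is $-\Psi(\la)/2$, where
\[
\Psi:=(d_N+\la)q_N-(d_1+\la)q_1=\frac{d_N-d_1}{2}+\kappa\sum_z\gamma_z(\la+z)F_z .
\]
By Lemma~\ref{harm}(ii), $\Psi'(\la_0)\ne0$. So the left-hand side of \eqref{degree} has degree $4$, while the right-hand side has degree at most $2$. This contradiction proves the claim.

\medskip
\emph{Step 4: continuation to infinity.}
With $w=e^{\mathrm i\vartheta}$, regard $w^2S/\la$ and $w^4T$ as polynomials in $w$ of formal degrees $4$ and $8$. Let $\mathcal R(\la)$ be their resultant, that is, their $12\times12$ Sylvester determinant. It is analytic in $\la\in(0,\infty)$ and vanishes on $J$. By Step 3, $\mathcal R\equiv0$.

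Let $\la\to\infty$. Uniformly in $\vartheta$, we have $\la|n|^2\to1$ and $\langle n,\nabla_xU\rangle=O(1)$, while $U_\la=O(\la^{-1})$ by Lemma~\ref{harm}(iii). Using \eqref{T}, we get
\begin{align*}
S/\la&\to S_\infty:=Q_1\cos^2\vartheta+Q_N\sin^2\vartheta,\\
T&\to T_\infty:=4\big(Q_1^2\cos^2\vartheta+Q_N^2\sin^2\vartheta\big).
\end{align*}
The convergence is uniform, so the coefficients converge too. Hence the resultant of $w^2S_\infty$ and $w^4T_\infty$ is zero.

The leading and constant coefficients of $w^2S_\infty$ both equal $(Q_1-Q_N)/4\ne0$. The two polynomials therefore have a common root $w\ne0$. In other words, $S_\infty=T_\infty=0$ at some $\vartheta\in\mathbb C$. This is a homogeneous linear system for $(\cos^2\vartheta,\sin^2\vartheta)$, and its determinant $4Q_1Q_N(Q_N-Q_1)$ is nonzero by Step 2. So $\cos^2\vartheta=\sin^2\vartheta=0$, which is absurd. We conclude that $D$ is a ball.

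\medskip
\emph{Step 5: the center of the ball is $p$.}
This is the situation of \cite[Theorem II]{CP1}, and we use the Rellich--Pohozaev identity behind that result. After a dilation, $D$ is the unit ball. Since $\Delta v=N$, the field
\[
W:=\Big(\frac{|\nabla v|^2}{2}+Nv\Big)p-\langle\nabla v,p\rangle\nabla v
\]
is divergence free in $\om\setminus\ol D$. By \eqref{over}, its flux through $\pa\om$ is $(Nt-c^2/2)\int_{\pa\om}\langle p,\nu\rangle\,dS=0$.

On $\pa D$, put $\xi:=\langle p,\nu\rangle$. By \eqref{cauchy}, $v=s(\frac12-\xi)$ and $\nabla v=(1-\xi)\nu-s(p-\xi\nu)$. Therefore
\[
\langle W,\nu\rangle=\big(1-(N+1)s\big)\xi^2+s|p|^2+(\text{terms odd in }\xi).
\]
Since $\int_{\pa D}\xi^2dS=|p|^2|D|$ and $|\pa D|=N|D|$, the flux through $\pa D$ is $(1-s)|p|^2|D|$. Hence $p=0$. As $Z$ is empty, Step 1 gives $v=|x|^2/2+\kappa C_0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{II}]
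By Lemma~\ref{start}, $u$ is $p$-radial in $L_k$ for some $p$. Proposition~\ref{outward} extends this to $L_{k+1},\dots,L_m$. If $k\ge2$, Lemma~\ref{level}, Proposition~\ref{inward} and Lemma~\ref{core} extend it to $L_{k-1},\dots,L_1$. Now apply Lemma~\ref{balls}.
\end{proof}

\section{Counterexamples when $a_j=0$ in an intermediate layer}\label{s:gap}

\begin{proof}[Proof of Theorem~\ref{III}]
Fix radii $0<R_1<\dots<R_m$. We use the notation of subsection~\ref{s:build} with $R_-=R_{j-1}$ and $R_+=R_j$, and we set $\kappa_\pm:=\sigma_j/\sigma_{j\pm1}-1\ne0$. Let $H_\eta$ be the solution with zero mean of
\[
\Delta H=0\ \text{ in }A_\eta,\qquad H_\nu=-\langle e_1,\nu\rangle\ \text{ on }\Gamma_-,\qquad H_\nu=0\ \text{ on }\Gamma_+ .
\]
It exists because $\int_{\Gamma_-}\langle e_1,\nu\rangle\,dS=0$. The map
\[
G(\eta):=\Big(\frac1{\kappa_-}\Pi\big[(H_\eta+(1+\kappa_-)x_1)|_{\Gamma_-}\big],\ \frac1{\kappa_+}\Pi\big[H_\eta|_{\Gamma_+}\big]\Big)
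\]
is smooth from a neighborhood of $0$ in $X^2\times X^2$ into $X^2\times X^2$. By the implicit function theorem, for small $\ve>0$ the equation
\begin{equation}\label{fixed}
\eta=\ve\,G(\eta)
\end{equation}
has a solution $\eta=O(\ve)$.

Let $\Om_{j-1}$ and $\Om_j$ be the domains enclosed by $\Gamma_-$ and $\Gamma_+$. Let $\Om_i:=B_{R_i}(\ve e_1)$ for $i<j-1$, and $\Om_i:=B_{R_i}(0)$ for $i>j$. Define
\[
w_i:=\frac{|x-\ve e_1|^2}{2}\ \ (i<j),\qquad w_j:=\frac{|x|^2}{2}+\ve H_\eta,\qquad w_i:=\frac{|x|^2}{2}\ \ (i>j).
\]
Conditions \eqref{match} are clear on the spherical interfaces. On $\Gamma_\pm$, the normal derivatives agree by the choice of $H_\eta$. Moreover,
\begin{align*}
w_j-\frac{\sigma_j}{\sigma_{j+1}}w_{j+1}&=\ve H_\eta-\kappa_+\frac{|x|^2}{2},\\
w_j-\frac{\sigma_j}{\sigma_{j-1}}w_{j-1}&=\ve\big(H_\eta+(1+\kappa_-)x_1\big)-\kappa_-\frac{|x|^2}{2}-(1+\kappa_-)\frac{\ve^2}{2}.
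\end{align*}
By \eqref{fixed}, these functions are constant on $\Gamma_+$ and $\Gamma_-$, respectively.

By Lemma~\ref{glue}, $u$ is $\ve e_1$-radial in $L_i$ for $i<j$, and $0$-radial in $L_i$ for $i>j$. For small $\ve$, every layer other than $L_j$ thus contains infinitely many nested spherical overdetermined level sets. Since the two centers differ, the sets $\Om_i$ are not concentric balls.
\end{proof}

\section{Counterexamples when $a_m\le1$}\label{s:bif}

As in \cite{KS,CP1}, we bifurcate from an annulus. Prescribing the Neumann condition on the inner boundary makes the linearized operator triangular.

We use the Crandall--Rabinowitz theorem \cite{CR} in the following form. Let $\Phi(\eta,R)$ be a smooth map between Banach spaces, depending on a real parameter $R$, with $\Phi(0,R)\equiv0$. Suppose that the kernel of $\pa_\eta\Phi(0,R_*)$ is spanned by $\eta^*\ne0$, and that its range is closed, has codimension one and does not contain $\pa_R\pa_\eta\Phi(0,R_*)\eta^*$. Then, for small $\ve$, the map $\Phi$ has zeros of the form $(\ve\eta^*+o(\ve),R_*+o(1))$.

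\begin{proof}[Proof of Theorem~\ref{IV}]
Take $R_-=R\in(0,1)$ and $R_+=1$, and set $\kappa:=\sigma_m/\sigma_{m-1}-1\ne0$. In this proof the spaces $X^k$ are restricted to functions of $\theta_1$ only. Let $Y_k$ be the spherical harmonic of degree $k\ge1$ with this property, which is unique up to a factor. Let $h$ solve
\[
\Delta h=0\ \text{ in }A_\eta,\qquad h_\nu=0\ \text{ on }\Gamma_-,\qquad h=-\eta_+\ \text{ on }\Gamma_+ .
\]
By uniqueness, $h$ inherits the symmetry of $\eta$. Hence
\[
\Phi(\eta,R):=\Big(\Pi\big[h|_{\Gamma_-}\big]-\kappa\eta_-,\ \tfrac12\Pi\big[\,|x+\nabla h|^2\big|_{\Gamma_+}\big]\Big)
\]
is a smooth map with values in $X^2\times X^1$, and $\Phi(0,R)=0$.

Let $E_Rf$ be the harmonic function in $\{R<|x|<1\}$ that equals $f$ on the outer sphere and has zero normal derivative on the inner one. Let $\Lambda_Rf$ be its normal derivative on the outer sphere. Then
\[
\pa_\eta\Phi(0,R)\eta=\big(-\Pi\big[E_R\eta_+|_{|x|=R}\big]-\kappa\eta_-,\ \eta_+-\Lambda_R\eta_+\big).
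\]
With $\tau_k:=R^{2k+N-2}$, separation of variables gives
\[
E_RY_k=\frac{(k+N-2)|x|^k+k\tau_k|x|^{2-N-k}}{k+N-2+k\tau_k}\,Y_k,
\]
\[
\Lambda_RY_k=\mu_k(R)Y_k,\qquad\mu_k(R):=\frac{1-\tau_k}{\frac1k+\frac{\tau_k}{k+N-2}} .
\]
The eigenvalues $\mu_k(R)$ are strictly increasing in $k$, and $\mu_k'(R)<0$. Define $R_*$ by $R_*^{N+2}=N/(2N+2)$. Then $\mu_k(R_*)=1$ exactly for $k=2$.

The operator $\Lambda_R:X^2\to X^1$ is symmetric in $L^2$, and it is an isomorphism by the solvability of the Neumann problem. Since $X^2$ embeds compactly in $X^1$, the operator $\mathrm{Id}-\Lambda_{R_*}$ is Fredholm of index zero. Its kernel is spanned by $Y_2$, and its range is $\{f:\int fY_2=0\}$.

As $\kappa\ne0$, the kernel of $\pa_\eta\Phi(0,R_*)$ is spanned by some $\eta^*=(bY_2,Y_2)$, with $b\ne0$, and its range is $\{(f_-,f_+):\int f_+Y_2=0\}$. The second component of $\pa_R\pa_\eta\Phi(0,R_*)\eta^*$ is $-\mu_2'(R_*)Y_2\neq 0$, so this vector is not in the range. Hence $\Phi$ has a zero $(\eta,R)$ near $(0,R_*)$ with $\eta_+\ne0$.

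For this zero, set $w_m:=|x|^2/2+h$. On $\Gamma_+$ we have $w_m=1/2$, and $\pa_\nu w_m$ is a positive constant. A $C^{2,\alpha}$ boundary carrying such data is analytic, by \cite[Theorem 2]{KN}. The Cauchy--Kovalevskaya theorem then extends $w_m$ across $\Gamma_+$ as a solution of $\Delta w_m=N$. For small $\delta>0$, the surface $\{w_m=1/2+\delta\}$ in a collar of $\Gamma_+$ bounds a smooth domain $\Om$ that contains $\Gamma_+$.

Let $\Om_{m-1}$ be the domain enclosed by $\Gamma_-$. Let $\Om_1\cc\dots\cc\Om_{m-2}$ be balls centered at the origin with radii less than $R_*/2$, and set $w_i:=|x|^2/2$ for $i<m$. Conditions \eqref{match} hold on $\Gamma_-$, because $h_\nu=0$ and $h-\kappa|x|^2/2$ is constant there. They are clear on the other interfaces.

By Lemma~\ref{glue}, $u$ is $0$-radial in $L_1,\dots,L_{m-1}$, and $\Gamma_+$ is an overdetermined level set in $L_m$. So the configuration satisfies an overdetermination of type $\mathbf a$. If it consisted of concentric balls, their center would be the origin and $|x|$ would be constant on $\Gamma_+$. This is impossible, since $\eta_+$ is nonzero and has zero mean.
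\end{proof}

\begin{remark}
{\rm Along this branch, $\eta_-=\ve bY_2+o(\ve)$. Thus $\Om_{m-1}$ differs from a ball at order $\ve$, but from an ellipsoid only by $o(\ve)$. The rigidity in Theorem~\ref{II} therefore cannot be detected by the linearized problem.}
\end{remark}

\end{document}
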